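\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[letterpaper,left=1.375in,right=1.375in]{geometry}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\minus}{\smallsetminus}
\newcommand{\lra}{\longrightarrow}
\newcommand{\hra}{\hookrightarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\title[The theorem of Nori and Barrett]{The theorem of Nori and Barrett\\ without ramification theory}
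\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{sec:intro}
Fix an algebraically closed field $k$ of characteristic $p\geq0$ and a prime
$\ell\neq p$; varieties are separated $k$-schemes of finite type.
As coefficients $\Lambda$ we allow a finite ring killed by a power of $\ell$,
a finite extension $E$ of $\QQ_\ell$, or the ring of integers $R_E$ of $E$.
In the last two cases we call $\Lambda$ \emph{$\ell$-adic}.
Unless we say otherwise, \emph{sheaf} means constructible $\Lambda$-sheaf.
The sheaves on a variety $X$ form the heart $C(X)$ of the category $D(X)$ of
bounded constructible complexes, and the inclusion of the heart extends to a
triangulated functor $\rho:D^b(C(X))\to D(X)$ \cite[3.1]{BBD}.

\begin{theorem}[Nori, Barrett]\label{th:derived}
For every variety $X$, the functor $\rho$ is an equivalence.
\end{theorem}

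The case of finite $\Lambda$ is classical. The $\ell$-adic case is due to
Nori~\cite{Nori} for $p=0$ and to Barrett~\cite{Barrett} in general.
This note gives a short proof, the same for all $p$, whose geometric input
is Bertini's theorem.

Both earlier proofs begin by embedding a sheaf on $\A^n$ into one without
higher cohomology, as does Tubach's motivic adaptation in characteristic
zero~\cite{Tubach}. This requires a projection $\A^n\to\A^{n-1}$ for which
the direct image of the given sheaf commutes with base change.
When $p>0$ the sheaf may be wildly ramified at infinity, and Barrett obtains
the projection by refining a theorem of Achinger~\cite{Achinger}.
His argument rests on Beilinson's theorem on the dimension of the singular
support~\cite{BeilinsonSS} and on Saito's theorems on its
pullback~\cite{Saito}.

We avoid all of this by leaving affine space. It is enough to kill one
cohomology class at a time by a monomorphism, and for that purpose one may
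pass to any finite covering, however ramified. On a suitable covering the
sheaf is generically constant modulo $\ell$. If the projection is chosen only
then, the one sheaf to be controlled at infinity is the constant sheaf
$\ZZ/\ell$. The outcome is the following statement.

\begin{theorem}\label{th:fibration}
Let $\Lambda$ be $\ell$-adic and let $\cG$ be a sheaf on an affine variety
$X$. There is a finite surjection $f:X'\to X$ such that every connected
component $Z$ of $X'$ of dimension $n>0$ admits a map $\pi:Z\to\A^{n-1}$ with
$R^q\pi_*(f^*\cG|_Z)=0$ for $q\geq2$.
\end{theorem}

We prove it in \S\ref{sec:Artin} and deduce theorem~\ref{th:derived} in
\S\ref{sec:efface} by induction on the dimension. The point of the deduction
is that theorem~\ref{th:derived} for $\A^{n-1}$ makes a cohomology class on
$Z$ factor through a class in $\Ext^1$, and the corresponding extension kills
it. The embedding theorem on $\A^n$ is neither used nor reproved.

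\begin{remarks}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Several ingredients are borrowed. The map $\pi$ is a variant of Artin's
elementary fibration \cite[XI \S3]{SGA4}; that such fibrations behave well in
characteristic $p$ for pro-$\ell$ purposes goes back to
Friedlander~\cite{Friedlander}. The reduction to killing classes is the method
of \cite[3.1]{BBD} and \cite{Beilinson}. Extensions by a sheaf pulled back
from the base appear in \cite[2.3]{Nori}, and the notion of admissibility and
the closing d\'evissage are adapted from \cite[\S3]{Nori}. Reduction modulo
$\ell$ and the resolution of torsion sheaves are used as in \cite{Barrett}.
\item We take for granted the usual $\ell$-adic formalism
\cite{Ekedahl}, \cite[\S6]{BS}. In particular, $f^*$ is t-exact and has a
right adjoint $Rf_*$ on bounded constructible complexes, which is t-exact when
$f$ is finite; for $e$ \'etale, $e^*$ has a t-exact left adjoint $e_!$.
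These functors agree with the classical ones on torsion sheaves and commute
with $-\otimes_{R_E}E$, and every $E$-sheaf comes from an $R_E$-sheaf.
\end{enumerate}
\end{remarks}

\section{On a construction of Artin}\label{sec:Artin}
Artin fibers a small open subset of a variety in curves by a general linear
projection. We put the center of projection in the hyperplane at infinity.
The resulting map is defined on the whole of an affine variety, and although
its fibers may be singular, all of them are smooth at infinity.

Besides proper base change \cite[XII 5.1]{SGA4}, we need two facts about
curves.
\begin{enumerate}[label=(\Alph*)]
\item If $V\to S$ is a smooth map of varieties of relative dimension 1 and
$j:U\hra V$ is the complement of finitely many disjoint sections, then the
formation of $Rj_*\ZZ/\ell$ commutes with every base change on $S$
(relative purity, \cite[XVI \S3]{SGA4}).
\item An affine variety $U$ of dimension $\leq1$ over an algebraically closed
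field has $H^q(U,\ZZ/\ell)=0$ for $q\geq2$ \cite[XIV 3.2]{SGA4}.
\end{enumerate}

\begin{proposition}\label{prop:Artin}
Let $X$ be a connected normal affine variety of dimension $n\geq1$ and let
$Y\subsetneq X$ be closed. There is a map $\pi:X\to S:=\A^{n-1}$ such that
\begin{enumerate}[label=(\roman*)]
\item $Y$ is finite over $S$, and
\item $R^q\pi_*\ZZ/\ell=0$ for $q\geq2$.
\end{enumerate}
\end{proposition}
\begin{proof}
\textsc{Step 1.} We construct $\pi$.
Embed $X$ in an affine space and let $\overline X$ be the normalization of its
projective closure. Then $X$ is the nonvanishing locus of a section of an
ample line bundle on $\overline X$. Passing to a very ample power, we get an
embedding $\overline X\subset\PP^N$ and a linear form $t$ with
$X=\overline X\minus(t=0)$.

Give $B:=\overline X\minus X$ its reduced structure; it has pure dimension
$n-1$. Let $\overline Y$ be the closure of $Y$, and let $\Sigma$ be the set of
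points of $B$ that are singular on $B$, are singular on $\overline X$, or lie
in $\overline Y$. As $B$ is reduced, $\overline X$ is normal and $\dim Y<n$,
the closed set $\Sigma$ has dimension $<n-1$. By Bertini's theorem there are
linear forms $s_1,\ldots,s_{n-1}$ whose common zero locus misses $\Sigma$ and
meets $B$ transversally in a finite set $P$. Put
\[
\pi:=(s_1/t,\ldots,s_{n-1}/t):X\lra S.
\]

\textsc{Step 2.} We compactify $\pi$. Consider the closed subscheme
\[
\widetilde X:=\{(x,a)\in\overline X\times S\ :\ s_i(x)=a_i\,t(x)
\text{ for }i=1,\ldots,n-1\}
\]
and the proper projection $\widetilde\pi:\widetilde X\to S$.
The graph of $\pi$ is an open embedding $j:X\hra\widetilde X$ with image
$(t\neq0)$. Its complement is $P\times S$, a finite disjoint union of
sections.

The map $\widetilde\pi$ is smooth of relative dimension 1 along $P\times S$.
Indeed, let $(x,a)$ be a closed point of $P\times S$ and trivialize
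$\mathcal O(1)$ near $x$. As $t$ vanishes on $B$, the differentials of the
$n-1$ functions $s_i-a_it$ restrict on $T_xB$ to the $ds_i$, which are
independent by transversality. They are therefore independent on
$T_x\overline X$. Since $\overline X$ is smooth at $x$, the Jacobian criterion
applies.

\textsc{Step 3.} Since $\overline Y$ misses $P$, the set
$j(Y)=\widetilde X\cap(\overline Y\times S)$ is closed in $\widetilde X$.
So $Y$ is both proper and affine over $S$, which gives (i).

Let $a$ be a geometric point of $S$. The fiber $\widetilde X_a$ is closed in
projective space and meets the hyperplane $(t=0)$ in the finite set $P$, so it
has dimension $\leq1$. Hence $X_a$ is affine of dimension $\leq1$.
By (A), applied to a neighborhood of $P\times S$, the complex $Rj_*\ZZ/\ell$
commutes with passage to the fiber. Proper base change now gives
\[
(R^q\pi_*\ZZ/\ell)_a
=H^q\bigl(\widetilde X_a,(Rj_*\ZZ/\ell)|_{\widetilde X_a}\bigr)
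=H^q(X_a,\ZZ/\ell),
\]
and (ii) follows from (B).
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:fibration}]
Choosing an integral model of $\cG$ if $\Lambda=E$, we may take $\Lambda=R_E$.
The kernel $\cG[\ell]$ and cokernel $\cG/\ell$ of multiplication by $\ell$ are
constructible $\ZZ/\ell$-sheaves. They become constant on a finite \'etale
covering $U'$ of a smooth dense open subset of $X_{\mathrm{red}}$.
Let $X'$ be the normalization of $X_{\mathrm{red}}$ in $U'$; it is finite and
surjective over $X$.

Replacing $X$ by a component of $X'$ of positive dimension, we may assume that
$X$ is connected and normal, and that $\cG[\ell]$ and $\cG/\ell$ are constant
on the complement $u:U\hra X$ of a closed subset $Y\subsetneq X$.
Take $\pi$ from proposition~\ref{prop:Artin}, and let $q\geq2$.

By (i), sheaves supported on $Y$ have no higher direct images under $\pi$.
So for every $\ZZ/\ell$-sheaf $\cM$ on $X$ we have
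$R^q\pi_*\cM=R^q\pi_*(u_!u^*\cM)$, which depends only on $\cM|_U$.
It then follows from (ii) that $R^q\pi_*$ vanishes on $\cG[\ell]$ and on
$\cG/\ell$, for all $q\geq2$. In view of the exact sequences
\[
0\to\cG[\ell]\to\cG\to\ell\cG\to0,\qquad
0\to\ell\cG\to\cG\to\cG/\ell\to0,
\]
both arrows $R^q\pi_*\cG\to R^q\pi_*(\ell\cG)\to R^q\pi_*\cG$ are surjective.
Their composition is multiplication by $\ell$. The stalks of $R^q\pi_*\cG$ are
finitely generated $R_E$-modules, so they vanish by Nakayama's lemma.
\end{proof}

\begin{remark}
Achinger~\cite{Achinger} shows by example that for a wildly ramified sheaf on
$\A^n$, linear projections need not have the good properties they have when
$p=0$. This does not conflict with the above: our $\pi$ is linear for a
projective embedding of the covering $X'$, and it need not descend to $X$.
\end{remark}

\section{Effacing classes by induction on the dimension}\label{sec:efface}
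For sheaves $\cF,\cG$ on $X$, write $\Ext^q(\cF,\cG)$ for
$\Hom_{D(X)}(\cF,\cG[q])$ and $\Ext^q_C(\cF,\cG)$ for the Yoneda group,
computed in $D^b(C(X))$. A class in either group is \emph{effaceable} if it is
killed by some monomorphism of sheaves $\cG\hra\cG'$. We call $\cF$
\emph{admissible} if all classes in $\Ext^q(\cF,\cG)$ are effaceable, for all
$\cG$ and all $q>0$. The first lemma is standard.

\begin{lemma}\label{lem:formal}
A sheaf $\cF$ is admissible if and only if
$\rho:\Ext^q_C(\cF,\cG)\to\Ext^q(\cF,\cG)$ is bijective for all $\cG$ and $q$.
Consequently,
\begin{enumerate}[label=(\roman*)]
\item if two terms of a short exact sequence are admissible, so is the third;
\item if all sheaves on $X$ are admissible, theorem~\ref{th:derived} holds for
$X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The class of a Yoneda extension $0\to\cG\to\cG'\to\cdots\to\cF\to0$ is killed
by $\cG\hra\cG'$, so bijectivity implies admissibility.
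For the converse we use induction on $q$, the case $q\leq0$ being clear.
Let $q>0$. In either theory, the classes of degree $q$ killed by a given
monomorphism $\cG\hra\cG'$ form the cokernel of the map induced by
$\cG'\to\cG'/\cG$ in degree $q-1$. So $\rho$ is a bijection between these two
subgroups. Every class on either side lies in such a subgroup, hence $\rho$ is
bijective.

The five lemma gives (i). It also gives (ii), since sheaves generate both
$D^b(C(X))$ and $D(X)$ as triangulated categories.
\end{proof}

In the next two propositions $\Lambda$ is $\ell$-adic and $n\geq0$.

\begin{proposition}\label{prop:affine}
If theorem~\ref{th:derived} holds in dimension $<n$, then $\Lambda_X$ is
admissible for every affine variety $X$ of dimension $\leq n$.
\end{proposition}
\begin{proof}
Let $\xi\in\Ext^q(\Lambda_X,\cG)=H^q(X,\cG)$ with $q>0$, and take $f:X'\to X$
from theorem~\ref{th:fibration}. If $f^*\cG\hra\cM$ kills $f^*\xi$, then
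$\cG\hra f_*f^*\cG\hra f_*\cM$ kills $\xi$, because
$H^q(X,f_*\cM)=H^q(X',\cM)$. So we may replace $X$ by a connected component of
$X'$. If it has dimension 0, then $\xi=0$. Otherwise we have a map
$\pi:X\to S$ with $\dim S<n$ and $R^i\pi_*\cG=0$ for $i\geq2$.

View $\xi$ as a morphism $\Lambda_S\to R\pi_*\cG[q]$.
By theorem~\ref{th:derived} for $S$, we can represent $R\pi_*\cG$ by a bounded
complex of sheaves $\cK$. After replacing $\cK$ by a quasi-isomorphic complex,
we can also represent our morphism by a chain map $\Lambda_S\to\cK[q]$.
As $q\geq1$, this map lands in the subcomplex $\cK^1\to\cK^2\to\cdots$.
The only cohomology of that subcomplex is $\cA:=\ker(\cK^1\to\cK^2)$, in
degree 1, so the morphism factors as
$\Lambda_S\to\cA[q-1]\to R\pi_*\cG[q]$. By adjunction, $\xi$ factors as
\[
\Lambda_X\lra\pi^*\cA[q-1]\xrightarrow{\ \beta[q-1]\ }\cG[q]
\]
for some $\beta\in\Ext^1(\pi^*\cA,\cG)$. Completing $\beta$ to a distinguished
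triangle yields an exact sequence of sheaves
\[
0\lra\cG\lra\cG'\lra\pi^*\cA\lra0.
\]
The monomorphism $\cG\hra\cG'$ kills $\beta$, and therefore $\xi$.
\end{proof}

\begin{proposition}\label{prop:devissage}
If $\Lambda_U$ is admissible for every affine variety $U$ of dimension
$\leq n$, then every sheaf on a variety $X$ of dimension $\leq n$ is
admissible.
\end{proposition}
\begin{proof}
\textsc{Step 1.} We show that $e_!\cL$ is admissible whenever $e:U\to X$ is an
\'etale map of varieties and $\cL$ is a lisse sheaf on $U$.

Assume first that $\Lambda_U$ is admissible and that $\cL$ has free stalks.
The t-exact functor $T:=e_!(\cL\otimes-)$ has the t-exact right adjoint
$T':=\cL^\vee\otimes e^*(-)$. A class $\xi:T\Lambda_U\to\cG[q]$ with $q>0$ is
adjoint to a class $\xi':\Lambda_U\to T'\cG[q]$, which is killed by some
$T'\cG\hra\cM$. Since $\xi$ is the image of $T\xi'$ under the counit
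$TT'\cG\to\cG$, it is killed by the pushout of $TT'\cG\hra T\cM$ along the
counit. So $e_!\cL=T\Lambda_U$ is admissible.

The first assumption holds for every variety $U$ of dimension $\leq n$, by
induction on the number $m$ of affine opens needed to cover $U$.
Indeed, for $m>1$ write $U=U_1\cup U_2$ with $U_1$ affine and $U_2$ a union of
$m-1$ affines. By separatedness, $U_1\cap U_2$ is also a union of $m-1$
affines. The preceding paragraph shows that the extensions by zero to $U$ of
the constant sheaves on these three opens are admissible, and we apply
lemma~\ref{lem:formal}\,(i) to
\[
0\lra\Lambda_{U_1\cap U_2}\lra\Lambda_{U_1}\oplus\Lambda_{U_2}
\lra\Lambda_U\lra0.
\]

The second assumption is a restriction only for $\Lambda=R_E$.
In that case the torsion subsheaf $\cL_0\subset\cL$ is represented by a finite
\'etale scheme $g:U'\to U$, and the tautological section gives a surjection
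$g_!\Lambda_{U'}\to\cL_0$. Its source, its kernel and $\cL/\cL_0$ are lisse
with free stalks. By lemma~\ref{lem:formal}\,(i), $e_!\cL_0$ and then $e_!\cL$
are admissible.

\textsc{Step 2.} Let $\cF\neq0$ be any sheaf on $X$. We use noetherian
induction on the closure $Z$ of its support, taken with the reduced structure.
Choose an affine open $U\subset X$ such that $V:=U\cap Z$ is nonempty, $\cF|_V$
is lisse, and there is an \'etale map $V\to\A^d$. The extension by zero
$\cF_V$ of $\cF|_V$ is a subsheaf of $\cF$ with quotient supported on
$Z\minus V$, so it is enough to prove that $\cF_V$ is admissible.

Extend $V\to\A^d$ to a map $U\to\A^d$ and put $W:=U\times_{\A^d}V$.
The projections give an \'etale map $e:W\to X$ and a map $r:W\to V$.
The diagonal $\delta:V\to W$ is a section of $r$, hence a closed embedding,
and $e\delta$ is the inclusion of $V$ in $X$. Let $\cL:=r^*(\cF|_V)$ and let
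$w$ be the open embedding of $W\minus\delta(V)$ in $W$.
Then $e_!\delta_*\delta^*\cL=\cF_V$, so we have an exact sequence
\[
0\lra(ew)_!\,w^*\cL\lra e_!\cL\lra\cF_V\lra0.
\]
The first two terms are admissible by step 1, hence so is the third.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:derived}]
Let $\Lambda$ be $\ell$-adic. If the theorem holds in dimension $<n$, a vacuous
condition for $n=0$, then it holds in dimension $n$ by
propositions~\ref{prop:affine} and~\ref{prop:devissage} and
lemma~\ref{lem:formal}\,(ii).

For finite $\Lambda$ we recall the classical argument. By
lemma~\ref{lem:formal} with the arrows reversed, it suffices to kill each
$\xi\in\Ext^q(\cF,\cG)$, $q>0$, by an epimorphism onto $\cF$ in $C(X)$.
Here $\xi$ is a Yoneda class in the category of all \'etale $\Lambda$-modules,
so it is killed by an epimorphism $\cF'\to\cF$ in that category. We may take
$\cF'$ to be a direct sum of sheaves $e_!\Lambda_U$ with $U$ affine and
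$e:U\to X$ \'etale. Since $\cF$ is a noetherian object \cite[IX \S2]{SGA4},
finitely many summands already surject onto it, and their sum is
constructible.
\end{proof}

\begin{remark}
Barrett observes that theorem~\ref{th:derived} persists over a field $k$ of
cohomological dimension $\leq1$, and the present proof gives this too.
Passing to the perfect closure changes neither category, so take $k$ perfect.
Theorem~\ref{th:fibration} still holds: the maps $f$ and $\pi$ found over
$\overline k$ descend to a finite extension of $k$, which we absorb into the
covering. The only other change is the case of dimension 0 in
proposition~\ref{prop:affine}. There the classes of degree $\geq2$ vanish by
the hypothesis on $k$, and classes of degree 1 are always effaceable.
\end{remark}

\end{document}
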